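\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{procedure}{Procedure}
\newtheorem{example}{Example}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\scrL}{\mathscr{L}}
\DeclareMathOperator{\Inf}{\mathit{Inf}}

\title{Can Streett Determinization Do Without Safra Trees?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Zhang showed that a Streett automaton with $n$ states and $k$ pairs has an equivalent deterministic Rabin automaton with $2^{O(n\lg n+n\mu\lg\mu)}$ states and $O(n\mu)$ pairs, where $\mu=\min(n,k)$. Their proof refines Safra's construction for Streett automata. We give a simpler, self-contained proof. A subset construction keeps one run for each reachable state, chosen greedily by a numerical score, and a list of at most $2n-1$ sets tests whether the chosen runs form an accepting branch. The proof yields the whole theorem, including the explicit bound of $2^{12n}(0.37n)^{n^2+8n}$ states for $n\ge2$. The bounds for generalized B\"uchi, parity and Rabin automata follow from the same construction.
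\end{abstract}

\section{Introduction}
\label{sec:introduction}

A deterministic $\omega$-automaton is complemented by negating its acceptance condition, so one might expect determinization to be the more expensive of the two operations. Cai and Zhang~\cite{CZ12} found that, for the usual acceptance conditions, the two costs agree up to a constant factor in the exponent. The lower bounds were already known~\cite{Michel,Yan,CZL09,CZ11lower}. Their main theorem is the matching upper bound for Streett automata.

\begin{quote}
\emph{A Streett automaton with $n\ge2$ states and $k$ pairs has an equivalent deterministic Rabin automaton with at most $2^{12n}(0.37n)^{n^2+8n}$ states and $O(n^2)$ pairs. For $k=O(n)$, this automaton has $2^{O(n\lg n+nk\lg k)}$ states and $O(nk)$ pairs.}
\end{quote}

\noindent
(The assumption $n\ge2$ is tacit in~\cite{CZ12}: at $n=1$ the explicit bound is less than $1$.) We give a new proof of this theorem, with acceptance on states as in the original. The only outside results we use are K\"onig's lemma and, for the numerical constants, Stirling's formula.

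\paragraph{Related Work.}
Safra determinized B\"uchi automata with $2^{O(n\lg n)}$ states~\cite{Safra88} and Streett automata with $2^{O(nk\lg nk)}$ states~\cite{Safra92}. Piterman~\cite{Piterman} obtained parity automata from both constructions by naming nodes in order of age. Cai and Zhang add two devices to Safra's Streett trees. One restricts index labels to minimal extensions, which are counted by increasing trees of sets~\cite{CZ11upper}. The other gives a block of names to each left spine and renames nodes when spines are joined. For the core of the correctness argument they refer to~\cite{Safra92}. Tian, Wang and Duan~\cite{TWD} change the naming of the same trees and reach $n^{5n}(n!)^n$ states, with acceptance on transitions and $O(n^{n^2})$ pairs. Schewe and Varghese~\cite{SV} treat parity automata with nested trees of Safra's kind.

Our proof belongs to another line of work, begun by Muller and Schupp~\cite{MS} and developed for B\"uchi automata by K\"ahler and Wilke~\cite{KW}, Fogarty, Kupferman, Vardi and Wilke~\cite{FKVW}, and L\"oding and Pirogov~\cite{LP}. There one prunes the runs to a tree of bounded width, preferring lexicographically earlier visits to final states, and then searches the tree for an accepting branch. Boja\'nczyk and Czerwi\'nski~\cite{BC} present these as two separate steps, and we follow their plan.

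\paragraph{Our Approach.}
Each run carries $\mu=\min(n,k)$ modular counters, which translate the Streett condition into a parity condition. This is a form of the round-robin traversal of a Zielonka tree~\cite{Zielonka,DJW,CCFL}, and it resembles the sweep through the indices in~\cite{Safra92}. That $\mu$ levels suffice is also the starting point of~\cite{CZ11upper,CZ12}.

Taking the product with the counters would multiply the number of states by $\mu!$, which we cannot afford before determinizing. The main step, Lemma~\ref{lem:pruning}, avoids this. When several runs meet in a state, we may keep only the one with the best score, \emph{even though their counters differ}. The score extends the profile order of~\cite{FKVW}, with signs that alternate as in valuations for parity games~\cite{VJ}. We know of no earlier statement of this lemma.

The surviving runs form a tree of width $n$. At any moment, the part of it that is still alive consists of at most $2n-1$ unbranched paths, however large $k$ is. We therefore need no nested witness sets, minimal extensions or blocks of names, and no appeal to the correctness of Safra's construction.

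\paragraph{Paper Organization.}
Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:branch} proves the version of the Muller--Schupp test that we need. Section~\ref{sec:construction} gives the construction and proves it correct. Section~\ref{sec:complexity} counts its states and treats the other acceptance conditions. Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Basic Notations.}
The set of integers from $i$ to $j$ is $[i..j]$. Positions in a sequence are called \emph{times} and start at $0$. Throughout, $Q$ is a set of $n\ge1$ states with a fixed linear order, $I=[1..k]$ with $k\ge1$, and $\mu=\min(n,k)$.

\paragraph{Automata and Runs.}
An automaton $\calA=\langle Q,Q_0,\Sigma,\Delta,\calF\rangle$ has initial states $Q_0\subseteq Q$, transitions $\Delta\subseteq Q\times\Sigma\times Q$ and an acceptance condition $\calF$. A \emph{run} on $w\in\Sigma^\omega$ is a sequence $\varrho\in Q^\omega$ with $\varrho(0)\in Q_0$ and $(\varrho(t),w(t),\varrho(t+1))\in\Delta$ for all $t$. It is \emph{accepting} if the set $\Inf(\varrho)$ of states that it visits infinitely often satisfies $\calF$. The words with an accepting run form the language $\scrL(\calA)$.

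\paragraph{Acceptance Conditions and Types.}
We keep the conventions of~\cite{CZ12}. Let $G,B:I\to2^Q$.
\begin{itemize}
\item \emph{Streett}: for every $i$, if $\Inf(\varrho)$ meets $G(i)$, then it meets $B(i)$.
\item \emph{Generalized B\"uchi}: $\Inf(\varrho)$ meets every $B(i)$.
\item \emph{Parity}: a Streett condition with $B(1)\subseteq G(1)\subseteq\dots\subseteq B(k)\subseteq G(k)$. Pairs with the same set $B(i)$ can be merged, so we assume $k\le n+1$.
\item \emph{Rabin}: for some $i$, $\Inf(\varrho)$ meets $G(i)$ and misses $B(i)$.
\end{itemize}

\paragraph{Trees.}
A \emph{narrow tree} is a nonempty prefix-closed set $T\subseteq Q^*$ in which distinct words of the same length end in distinct states. Its root is the empty word, and \emph{level} $t\ge0$ consists of its words of length $t+1$. We identify the nodes of level $t$ with their last states, which form a set $R_t\subseteq Q$. The map $f_t:R_{t+1}\to R_t$ sends each node to its parent. A \emph{branch} is an infinite sequence whose finite prefixes all lie in $T$. There are at most $n$ branches, because $n+1$ of them would pass through distinct nodes of some level. K\"onig's lemma says that an infinite, finitely branching tree has a branch.

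\section{Muller and Schupp's Branch Test}
\label{sec:branch}

Let $T$ be a narrow tree whose nodes have \emph{priorities} in $[1..h]$, where $h\ge2$. The root has priority $1$, and $p_t(q)$ is the priority of node $q$ of level $t$. A branch, or any infinite sequence with priorities, is \emph{even} if the least priority that occurs on it infinitely often is even.

The following procedure reads $T$ level by level and looks for an even branch. It is the contraction of unbranched paths from~\cite{MS,KW}, written as a list and ordered by age as in~\cite{Piterman}.

\begin{procedure}[Branch Test]
\label{pro:branch}
We maintain a list of \emph{entries} $(S,\ell)$, each with a set $S\subseteq Q$ and a label $\ell\in[1..h]$. The list $L_0$ has the single entry $(R_0,1)$. \emph{Round} $t$ turns $L_t$ into $L_{t+1}$.
\begin{enumerate}
\item \emph{Append} the entry $(\{q\},p_t(q))$ for each $q\in R_t$, in the order of $Q$.
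\item \emph{Merge.} Delete all entries with an empty set. If several entries have the same set, keep the first and delete the others. The first entry then \emph{emits} the least label of those others, and replaces its own label by the emitted number if that is smaller.
\item \emph{Advance} each set $S$ to $f_t^{-1}(S)$.
\end{enumerate}
Let $\tilde I$ be the set of pairs $(i,d)$ with $i\in[1..2n-1]$ and $d\in[1..h]$ even. Round $t$ is \emph{green} for $(i,d)$ if the $i$-th entry of $L_t$ exists and emits $d$. It is \emph{red} for $(i,d)$ if that entry emits a number below $d$, or if an entry of $L_t$ in a position at most $i$ is deleted.
\end{procedure}

\begin{lemma}[Branch Test]
\label{lem:branch}
\leavevmode
\begin{enumerate}
\item[(a)] $T$ has an even branch if and only if, for some $(i,d)\in\tilde I$, infinitely many rounds are green and finitely many are red.
\item[(b)] Over all trees and all $t$, at most $2\,(2n-2)!\,(2n)^n h^{2n-2}$ lists occur as $L_t$.
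\end{enumerate}
\end{lemma}

\begin{proof}
Each entry is created for a node, the initial entry for the root. For a node $v$ at level $t$ or above, let $D_t(v)\subseteq R_t$ consist of the nodes of level $t$ that have $v$ as a prefix. Then $D_{t+1}(v)=f_t^{-1}(D_t(v))$. So the entry of $v$, while it exists, has the set $D_t(v)$ in Step~2 of round $t$.

The sets $D_t(u)$ and $D_t(v)$ are nested if $u$ and $v$ are comparable in the tree, and disjoint otherwise. This has two consequences. First, at most $2n-1$ entries survive Step~2, since their sets are distinct, nonempty, and pairwise nested or disjoint. Second, the nodes sharing one nonempty value of $D_t$ form a path, which we call a \emph{$t$-segment}.

Each $(t+1)$-segment is a union of $t$-segments and at most one node of level $t+1$, and ancestors precede descendants in the list. Induction on $t$, starting with the root as a segment of its own, therefore gives the following invariant. After Step~2 of round $t$, the list holds exactly the entries of the top nodes of the $t$-segments, each labeled with the least priority on its segment. An entry emits exactly when its segment grows, and it emits the least priority on the added part.

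Suppose that an entry is never deleted and emits infinitely often. The added parts then cut a tail of some branch into consecutive finite blocks. Hence
\begin{equation}
\label{eq:emit}
\parbox{0.8\textwidth}{the least number that the entry emits infinitely often is the least priority that occurs infinitely often on this branch.}
\end{equation}

(a) Suppose that $(i,d)$ is green infinitely often and red finitely often. From some round on, one entry stays in position $i$, emits $d$ infinitely often, and emits nothing smaller. By~\eqref{eq:emit} there is an even branch.

Conversely, let $\beta$ be an even branch, and let $d$ be the least priority occurring on it infinitely often. As there are finitely many branches, $\beta$ has a first node $v$ that lies on no other branch. Either $v$ is the root, or its parent lies on a branch that avoids $v$. So $v$ is always the top of its segment, and its entry is never deleted. If $u$ is a later node of $\beta$, then by K\"onig's lemma only finitely many descendants of $v$ are incomparable with $u$. Thus $D_t(u)=D_t(v)$ for large $t$, and the segment of $v$ grows forever along $\beta$. The position of the entry never increases, so it settles at some $i\le2n-1$. After that, no entry in a position at most $i$ is deleted. By~\eqref{eq:emit}, the pair $(i,d)$ is as required.

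(b) Consider a list $L_t$ with $r\ge1$ entries. The first belongs to the root and has label $1$. Link every other entry to that of its nearest proper ancestor in the list. Links point backwards, so there are at most $(r-1)!$ choices. Link each state to the last entry containing it, if there is one; this gives at most $(r+1)^n$ choices. A state lies in exactly the entries reached from it along links, so the links determine all the sets. Including labels, there are at most $a_r=(r-1)!\,(r+1)^nh^{r-1}$ such lists. With $a_0=1$ we have $a_{r+1}\ge2a_r$, and therefore $a_0+\dots+a_{2n-1}\le2a_{2n-1}$.
\end{proof}

\section{Simplified Streett Determinization}
\label{sec:construction}

We now build a narrow tree to which the test can be applied. We first give priorities to the runs, and then choose which runs to keep.

\subsection{Simplification I: Counters}

\begin{definition}[Counter Scheme]
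\label{def:scheme}
A \emph{counter scheme} of \emph{height} $h\ge2$ has a modulus $m_d\ge1$ for each even $d\in[1..h]$. A \emph{counter vector} $c$ has a component $c_d\in[0..m_d-1]$ for each such $d$. The number $M$ of counter vectors is the \emph{size} of the scheme. For every $c$, the scheme specifies sets
\[
X_1(c),\ \dots,\ X_h(c)\subseteq Q
\]
such that $X_h(c)=Q$ and each $X_d(c)$ depends only on the components $c_e$ with $e\le d$.

A finite or infinite sequence $q_0q_1\cdots$ of states receives priorities as follows. In its counter vector $c$ at time $t$, the component $c_d$ is the number of times \emph{before} $t$ that have priority $d$, modulo $m_d$. Its priority at time $t$ is the least $d$ with $q_t\in X_d(c)$. The scheme \emph{expresses} $\calF$ if the infinite sequences that satisfy $\calF$ are exactly the even ones.
\end{definition}

\begin{lemma}[Counters]
\label{lem:scheme}
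Every Streett condition is expressed by a counter scheme of size $\mu!$ and height $\min(2k+2,2n)$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_\mu$ be the sets $B(1),\dots,B(k)$ if $k<n$, and the singletons of $Q$ otherwise. In both cases each $B(i)$ is a union of sets $C_l$.

Put $m_{2j}=\mu-j+1$ for $j\in[1..\mu]$, and $m_{2\mu+2}=1$. A counter vector encodes a permutation $\pi$ of $[1..\mu]$: let $\pi(j)$ be the $(c_{2j}+1)$-th smallest index not among $\pi(1),\dots,\pi(j-1)$. Write $U_j=C_{\pi(1)}\cup\dots\cup C_{\pi(j)}$, with $U_0=\emptyset$, and define
\[
X_{2j}=U_j\quad(1\le j\le\mu),\qquad
X_{2j+1}=\bigcup_{i\,:\,B(i)\subseteq U_j}G(i)\quad(0\le j\le\mu),\qquad
X_{2\mu+2}=Q.
\]
The set $U_j$ depends only on $c_2,\dots,c_{2j}$, so this is a counter scheme of size $\mu!$. If $k\ge n$, then $X_{2n}=Q$ and the last two sets can be dropped. This gives the stated height.

Take an infinite sequence of states. Let $d$ be its least priority that occurs infinitely often, and write $d=2j+1$ or $d=2j+2$. From some time on, no priority below $d$ occurs. Then $\pi(1),\dots,\pi(j)$, $U_j$ and $X_{2j+1}$ stay fixed, and the sequence avoids $U_j$.

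If $d=2j+1$, the sequence visits infinitely often some $G(i)$ with $B(i)\subseteq U_j$. So it violates pair $i$.

If $d=2j+2$, it eventually avoids $X_{2j+1}$, so it satisfies every pair with $B(i)\subseteq U_j$. Any other $B(i)$ includes a set $C_l$ with $l\notin\{\pi(1),\dots,\pi(j)\}$. The counter $c_d$ cycles forever, so infinitely often it advances from the value for which $\pi(j+1)=l$. At these times the current state lies in $U_{j+1}\setminus U_j\subseteq C_l\subseteq B(i)$. So pair $i$ is satisfied too.
\end{proof}

\begin{example}
Let $k=2<n$, with neither of $B(1)$ and $B(2)$ included in the other. For $c_2=0$ the six sets are
\[
\emptyset,\quad B(1),\quad G(1),\quad B(1)\cup B(2),\quad G(1)\cup G(2),\quad Q.
\]
Each occurrence of priority $2$ exchanges the roles of the two pairs.
\end{example}

\subsection{Simplification II: One Run per State}

Fix an automaton $\calA$ and a counter scheme that expresses its acceptance condition.

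\begin{definition}[Score and Greedy Tree]
For a finite sequence $\beta$ of states, let $P_d$ be the set of times at which it has priority $d$. Its \emph{score} is the vector $(s_1(\beta),\dots,s_h(\beta))$, where
\[
s_d(\beta)=\sum_{t\in P_d}2^{-t}\quad\text{for even $d$},
\qquad\qquad
s_d(\beta)=-\sum_{t\in P_d}2^{t}\quad\text{for odd $d$}.
\]
Scores are compared lexicographically, starting with $s_1$. Note that $s_d(\beta)$ determines $P_d$.

The \emph{greedy tree} $T_w$ of $w\in\Sigma^\omega$ is the narrow tree in which $R_0=Q_0$ and $R_{t+1}$ is the set of $w(t)$-successors of $R_t$. The parent of $q\in R_{t+1}$ is the node of greatest score among those of level $t$ whose last state has a $w(t)$-transition to $q$. Ties are broken by the order of $Q$. Each node other than the root is a finite run, and we give it the priority of its last position.
\end{definition}

\begin{lemma}[Pruning]
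\label{lem:pruning}
$\calA$ accepts $w$ if and only if $T_w$ has an even branch.
\end{lemma}

\begin{proof}
An even branch is an accepting run. Conversely, let $\varrho$ be an accepting run on $w$. Let $\beta_t$ be the node of level $t$ that ends in $\varrho(t)$, and let $\beta_t'$ be the parent of $\beta_{t+1}$. We follow the score along the sequence
\[
\beta_0,\ \beta_0',\ \beta_1,\ \beta_1',\ \beta_2,\ \dots
\]
A \emph{switch}, from $\beta_t$ to $\beta_t'$, does not lower the score, because $\beta_t$ was a candidate for the parent of $\beta_{t+1}$. A \emph{step}, from $\beta_t'$ to $\beta_{t+1}$, appends $\varrho(t+1)$ and changes exactly one coordinate, that of the new priority.

Let $d$ be the least coordinate that changes infinitely often. Choose $t_0$ so that $s_1,\dots,s_{d-1}$ are constant from $\beta_{t_0}$ on. From there on, no switch lowers $s_d$, and each priority below $d$ occurs at the same times in all runs of the sequence. These times are at most $t_0$.

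\emph{We first show that $d$ is even.} Suppose that it is odd. Then $X_1,\dots,X_d$ depend only on counters $c_e$ with $e<d$. So all steps after $\beta_{t_0}$ use the same first $d$ sets, say $Y_1,\dots,Y_d$, and $\varrho$ avoids $Y_1,\dots,Y_{d-1}$ after time $t_0$. Consider the run
\[
\beta_{t_0}\,\varrho(t_0+1)\,\varrho(t_0+2)\cdots.
\]
By induction on time, after $t_0$ it too uses $Y_1,\dots,Y_d$ and has no priority below $d$. It is accepting, hence even, so it has priority $d$ only finitely often. Thus $\varrho$ visits $Y_d$ only finitely often, and eventually no step changes $s_d$. From then on $s_d$ never decreases, and it increases infinitely often. This is impossible for a nonpositive integer.

\emph{We now find the branch.} As $d$ is even, steps do not lower $s_d$ either. So for $t\ge t_0$ the numbers $s_d(\beta_t)$ are nondecreasing, bounded by $2$, and not eventually constant. They stay strictly below their limit $\lambda$. By K\"onig's lemma, $T_w$ has a branch $\beta$ each of whose prefixes is a prefix of infinitely many $\beta_t$. This branch has no priority below $d$ after time $t_0$.

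Suppose that $\beta$ has priority $d$ only finitely often. Then $s_d$ has one value $x$ on all long prefixes of $\beta$. For every large $u$, infinitely many $\beta_t$ agree with $\beta$ through time $u$, and these satisfy $x\le s_d(\beta_t)\le x+2^{-u}$. Hence $x<\lambda\le x+2^{-u}$ for all large $u$, a contradiction. So $\beta$ is even.
\end{proof}

Scores take infinitely many values, but we only need to compare them. The \emph{comparison} of two sequences of equal length records the first coordinate in which their scores differ ($\infty$ if there is none) and which score is greater. The \emph{table} of level $t$ gives the comparison for each pair of nodes in $R_t$.

\begin{lemma}[Comparison]
\label{lem:comparison}
\leavevmode
\begin{enumerate}
\item[(a)] If two sequences of equal length are each extended by one state, the new comparison is determined by the old one and the two new priorities.
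\item[(b)] For a given set of states, at most $n!\,h^{n-1}$ tables occur.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the new states be at time $t$, and let $e$ be the first coordinate in which the old scores differ. Equal new priorities leave the comparison unchanged. Otherwise let $d$ be the smaller of them.
\begin{itemize}
\item If $d>e$, or if $d=e$ is even, the comparison is unchanged. In the second case, the old difference in $s_d$ is a nonzero multiple of $2^{-(t-1)}$, which outweighs $2^{-t}$.
\item If $d<e$, or if $d=e$ is odd, the new scores first differ at $d$, and the sequence that received $d$ is ahead exactly when $d$ is even. In the second case, $2^t$ outweighs the old difference.
\end{itemize}

(b) List the nodes by decreasing score, and record for each two neighbors the first coordinate in which they differ. This coordinate is never $h$, because $P_1,\dots,P_{h-1}$ and the length determine $P_h$. So it has at most $h$ values, including $\infty$. These data determine the table: in a lexicographically sorted list, two vectors first differ at the least coordinate recorded between them.
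\end{proof}

\begin{procedure}[Determinization]
\label{pro:determinization}
After reading $t$ letters of $w$, the deterministic automaton $\calB$ holds three things:
\begin{itemize}
\item the list $L_t$ of Procedure~\ref{pro:branch} for $T_w$;
\item for each node of level $t$, its counter vector at time $t$;
\item the table of level $t$.
\end{itemize}
The first entry of $L_t$ gives $R_t$, with $R_t=\emptyset$ if the list is empty. The counter vectors give $p_t$. For $t=0$ these data do not depend on $w$, and they form the initial state. On the letter $w(t)$, the automaton proceeds as follows.
\begin{enumerate}
\item Compute $R_{t+1}$, and read the parent map $f_t$ off the table.
\item Give each new node the counter vector of its parent. If the parent has even priority $d$, advance $c_d$ by one modulo $m_d$. This determines $p_{t+1}$.
\item Update the table by Lemma~\ref{lem:comparison}(a), and the list by round $t$ of Procedure~\ref{pro:branch}.
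\end{enumerate}
None of these operations uses the value of $t$. Let $\tilde Q$ be the set of reachable states. The colors of round $t$ depend only on $L_t$ and $p_t$, hence only on the current state. For $(i,d)\in\tilde I$, let $\tilde G(i,d)$ be the set of states whose round is green for $(i,d)$, and $\tilde B(i,d)$ the set of those whose round is red. These are the Rabin pairs of $\calB$.
\end{procedure}

\begin{theorem}[Determinization: Correctness]
\label{thm:correctness}
If the acceptance condition of $\calA$ is expressed by a counter scheme, and in particular if $\calA$ is a Streett automaton, then Procedure~\ref{pro:determinization} gives $\scrL(\calB)=\scrL(\calA)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:branch}(a), $\calB$ accepts $w$ exactly when $T_w$ has an even branch. By Lemma~\ref{lem:pruning}, this holds exactly when $\calA$ accepts $w$. Streett conditions have a scheme by Lemma~\ref{lem:scheme}.
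\end{proof}

\section{Complexity}
\label{sec:complexity}

For a scheme of size $M$ and height $h$, Lemmas~\ref{lem:branch}(b) and~\ref{lem:comparison}(b) give
\begin{equation}
\label{eq:count}
|\tilde Q|\ \le\
\underbrace{2\,(2n-2)!\,(2n)^n h^{2n-2}}_{\text{list}}\cdot
\underbrace{M^n}_{\text{counters}}\cdot
\underbrace{n!\,h^{n-1}}_{\text{table}},
\qquad
|\tilde I|=(2n-1)\lfloor h/2\rfloor .
\end{equation}

\begin{theorem}[Streett Determinization: Complexity]
\label{thm:complexity}
A Streett automaton with $n\ge2$ states and $k$ pairs has an equivalent deterministic Rabin automaton with
\[
|\tilde Q|\le(2n)^{7n}(\mu!)^n=2^{O(n\lg n+n\mu\lg\mu)}
\qquad\text{and}\qquad
|\tilde I|=(2n-1)\min(k+1,n).
\]
In particular, $|\tilde Q|=2^{O(n\lg n+nk\lg k)}$ and $|\tilde I|=O(nk)$. Moreover, for every $k$,
\[
|\tilde Q|\le2^{12n}(0.37n)^{n^2+8n}
\qquad\text{and}\qquad
|\tilde I|=O(n^2).
\]
\end{theorem}

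\begin{proof}
Use the scheme of Lemma~\ref{lem:scheme}, with $M=\mu!$ and $h=\min(2k+2,2n)$. Then~\eqref{eq:count} gives the number of pairs and
\[
|\tilde Q|\le2\,(\mu!)^n\,n!\,(2n-2)!\,(2n)^{4n-3}\le(2n)^{7n}(\mu!)^n .
\]
Only the explicit constants remain. As $\mu\le n$, the first inequality implies
\[
|\tilde Q|\le\frac{(n!)^{n+1}\,(2n)!\,(2n)^{4n}}{8n^4(2n-1)} .
\]
Stirling's formula in the form $m!\le\sqrt{2\pi m}\,(m/\mathrm e)^m\mathrm e^{1/(12m)}$~\cite{Robbins} gives $m!\le\sqrt{7m}\,(0.37m)^m$ for $m\ge2$. Applying this with $m=n$ and $m=2n$, we obtain
\[
\frac{|\tilde Q|}{2^{12n}(0.37n)^{n^2+8n}}
\le\frac{7\sqrt2}{8n^3(2n-1)}\left(\frac{\sqrt7}{64\cdot0.37^5\sqrt n}\right)^{n}
\le\frac54\cdot\frac{(36/n)^{n/2}}{n^3(2n-1)} .
\]
For $n=2,3,4$ the last fraction is at most $18/24$, $42/135$ and $81/448$, respectively. For $n\ge5$ it is at most $760/1125$, because $(36/n)^{n/2}\le\mathrm e^{18/\mathrm e}<760$ for all $n$. Each of these numbers is less than $4/5$.
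\end{proof}

For $n=1$, inequality~\eqref{eq:count} gives at most four states. The other upper bounds of~\cite{CZ12} come from other schemes.

\begin{corollary}[Generalized B\"uchi Determinization: Complexity]
A generalized B\"uchi automaton with $n$ states and $k$ sets has an equivalent deterministic Rabin automaton with $2^{O(n\lg nk)}$ states and $2n-1$ pairs.
\end{corollary}

\begin{proof}
Take $m_2=k$ and the three sets $\emptyset$, $B(c_2+1)$, $Q$. Priority $2$ occurs infinitely often exactly when every $B(i)$ is visited infinitely often. Apply Theorem~\ref{thm:correctness} and~\eqref{eq:count} with $M=k$ and $h=3$.
\end{proof}

\begin{corollary}[Parity Determinization: Complexity]
A parity automaton with $n$ states and $k$ pairs has an equivalent deterministic Rabin automaton with $2^{O(n\lg n)}$ states and $O(nk)$ pairs.
\end{corollary}

\begin{proof}
Take all moduli equal to $1$ and the sets $\emptyset,B(1),G(1),\dots,B(k),G(k),Q$. A run $\varrho$ is rejecting exactly when the first set of this chain to meet $\Inf(\varrho)$ is in an odd position. So the scheme expresses the condition, with $M=1$ and $h=2k+2=O(n)$.
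\end{proof}

\begin{corollary}[Rabin Determinization: Complexity]
A Rabin automaton with $n$ states and $k$ pairs has an equivalent deterministic Rabin automaton with $2^{O(nk\lg n)}$ states and $k(2n-1)$ pairs.
\end{corollary}

\begin{proof}
The condition with the single pair $i$ is expressed by $m_2=1$ and the sets $B(i),G(i),Q$. It therefore yields a deterministic automaton with $2^{O(n\lg n)}$ states and $2n-1$ pairs. The product of these $k$ automata, with all their pairs, accepts the union of their languages.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

The count~\eqref{eq:count} shows where the cost of Streett determinization lies. Each reachable state stores one permutation of $\mu$ objects, and everything else costs $2^{O(n\lg n)}$, as it does for B\"uchi automata.

The proof also shows why Rabin pairs are treated one at a time. Lemma~\ref{lem:pruning} depends on odd priorities having no counters: once the smaller priorities have stopped, all runs under comparison are penalized for visiting the same set. A general Rabin condition would need counters at odd priorities, to cycle through the pairs that a run might satisfy.

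We have not optimized the constants. Our automaton has up to twice the $n(\mu+1)$ pairs used in the construction of~\cite{CZ12}, which is within the bounds $O(nk)$ and $O(n^2)$ that the theorem states.

\end{document}
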